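\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\IR}{IR}
\DeclareMathOperator{\wt}{wt}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Eigenvalues and Irredundance in Direct Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of vertices in a graph is irredundant if deleting any one of its elements shrinks its closed neighborhood. Burcroff conjectured that a direct product of balanced complete multipartite graphs has no irredundant set larger than its largest independent set. Alon and Defant proved this with at most $37$ exceptions by developing isoperimetric and stability theorems for these products. We give a one-page proof with no exceptions, which consists of applying the expander mixing argument to the adjacency matrix plus the identity. A separate rank argument then removes the assumption that the factors are balanced, confirming a conjecture of Alon and Defant.
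\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Throughout, graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. The vertices of the \emph{direct product} $\prod_{i=1}^nG_i=G_1\times\cdots\times G_n$ are the tuples $(v_1,\ldots,v_n)$ with $v_i\in V(G_i)$, and two tuples are adjacent when they are adjacent in every coordinate. We write $K[u,t]$ for the \emph{balanced} complete multipartite graph with $t$ parts, each of size $u$. Products of such graphs arise in algebra: the unitary Cayley graph of every finite commutative ring has this form \cite{Akhtar}.

The \emph{closed neighborhood} $N[v]$ of a vertex $v$ consists of $v$ and its neighbors, and $N[S]=\bigcup_{v\in S}N[v]$. A set $S\subseteq V(G)$ is \emph{irredundant} if $N[S\setminus\{v\}]\neq N[S]$ for each $v\in S$. The largest sizes of an independent set, a minimal dominating set, and an irredundant set are denoted by $\alpha(G)$, $\Gamma(G)$, and $\IR(G)$. Since maximal independent sets are minimal dominating sets, and these in turn are irredundant, every graph satisfies
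\[\alpha(G)\leq\Gamma(G)\leq\IR(G).\]
Cockayne, Favaron, Payan, and Thomason \cite{CFPT} showed that the three parameters coincide for bipartite graphs.

Let $G=\prod_{i=1}^nK[u_i,t_i]$, with $t_1\geq\cdots\geq t_n$. Defant and Iyer \cite{DI} conjectured that $\alpha(G)=\Gamma(G)$ and settled the cases $t_n\leq 2$ and $n\leq 3$. Burcroff \cite{Burcroff} noticed that their arguments give $\alpha(G)=\IR(G)$ in those cases, and she conjectured that this stronger equality always holds. The strongest earlier result we know of is the main theorem of Alon and Defant \cite[Theorem 1.2]{AD}, which establishes her conjecture for all $G$ outside an explicit list of $37$ graphs. We prove the whole conjecture.

\begin{theorem}\label{ThmMain}
Every direct product $G$ of balanced complete multipartite graphs satisfies $\alpha(G)=\IR(G)$.
\end{theorem}

The proof in \cite{AD} first uses the polynomial method to show that an irredundant set becomes independent after the removal of at most $2^n$ vertices. It then applies a vertex isoperimetric inequality and a stability theorem for independent sets, both of which extend work of Brakensiek \cite{Brakensiek}. It also needs numerical estimates and the cases treated in \cite{DI}. Our proof uses none of these. Its main ingredient is an eigenvalue bound for $\IR(G)$ in regular graphs, proved in Section~\ref{Eigen}. In Section~\ref{Proof}, we insert the eigenvalues of the product into this bound. Those two short sections contain the entire proof.

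The eigenvalue bound comes from the standard proof of the expander mixing lemma \cite{AC,Haemers}. Its closest precedent is a theorem of Bishnoi, Mattheus, and Schillewaert \cite[Section 7]{BMS}, who bound minimal blocking sets in symmetric designs by choosing a tangent block at each point and counting incidences. Our Lemma~\ref{LemEigen} is the same computation with closed neighborhoods in place of blocks. Huang \cite[Theorem 1.3]{Huang} added a multiple of the identity to an adjacency matrix in a similar way to study disjoint cross-intersecting families, and Alon, Dinur, Friedgut, and Sudakov \cite{ADFS} used the spectra of powers of complete graphs to study their independent sets. The new observation is that, for the products considered here, the computation gives the exact value of $\IR(G)$.

Alon and Defant also conjectured that the factors need not be balanced \cite[Conjecture 1.2]{AD}. We prove this in Section~\ref{Unbalanced}, which plays no part in the proof of Theorem~\ref{ThmMain}.

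\begin{theorem}\label{ThmUnbalanced}
Every direct product $G$ of complete multipartite graphs satisfies $\alpha(G)=\IR(G)$.
\end{theorem}

\section{Two Bounds for Irredundant Sets}\label{Eigen}

Let $S$ be an irredundant set. For each $v\in S$, choose a vertex $p(v)\in N[S]\setminus N[S\setminus\{v\}]$, allowing $p(v)=v$. Then
\begin{equation}\label{EqPrivate}
N[p(v)]\cap S=\{v\}\qquad\text{for all }v\in S.
\end{equation}
In particular, the sets $\{v,p(v)\}$ are pairwise disjoint, so $p$ is injective.

\begin{lemma}\label{LemEigen}
Let $G$ be a $d$-regular graph on $m$ vertices with adjacency eigenvalues $d=\lambda_1\geq\cdots\geq\lambda_m$. If $\rho\geq 0$ and $|\lambda_j+1|\leq\rho$ for all $j\geq 2$, then
\[\IR(G)\leq\frac{\rho+1}{d+\rho+1}\,m.\]
\end{lemma}

\begin{proof}
Let $S$ be an irredundant set of size $s>0$, and let $P=p(S)$, so $|P|=s$. Put $M=A+I$, where $A$ is the adjacency matrix of $G$. Write the indicator vectors of $S$ and $P$ as
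\[\one_S=\frac{s}{m}\one+f\qquad\text{and}\qquad\one_P=\frac{s}{m}\one+g.\]
The vectors $f$ and $g$ are orthogonal to the all-ones vector $\one$, and $\|f\|^2=\|g\|^2=s(1-s/m)$. We have $M\one=(d+1)\one$, and the hypothesis gives $\|Mf\|\leq\rho\|f\|$. By \eqref{EqPrivate}, the vector $M\one_S$ equals $1$ at every vertex of $P$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{EqMix}
s=\langle M\one_S,\one_P\rangle=(d+1)\frac{s^2}{m}+\langle Mf,g\rangle\geq(d+1)\frac{s^2}{m}-\rho s\Big(1-\frac{s}{m}\Big).
\end{equation}
Dividing by $s$ gives $\rho+1\geq(d+\rho+1)s/m$.
\end{proof}

We also need the bipartite theorem mentioned in the introduction, and we include its proof.

\begin{lemma}[\cite{CFPT}]\label{LemBip}
If $G$ is bipartite, then $\alpha(G)=\IR(G)$.
\end{lemma}

\begin{proof}
Let $X$ be one side of a bipartition, and let $S$ be irredundant. Each of the disjoint sets $\{v,p(v)\}$ is a single vertex or an edge. By \eqref{EqPrivate}, each of the single vertices has no neighbor in $S\cup p(S)$. The single vertices, together with the endpoints in $X$ of the edges, therefore form an independent set of size $|S|$.
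\end{proof}

\section{The Proof of Burcroff's Conjecture}\label{Proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $G=\prod_{i=1}^nK[u_i,t_i]$, where $t_1\geq\cdots\geq t_n=t$, and let $m=|V(G)|$. The parts of the last factor divide $V(G)$ into $t$ independent sets of size $m/t$. If $t\leq 2$, then Lemma~\ref{LemBip} applies. So we assume $t\geq 3$, and it suffices to show that $\IR(G)\leq m/t$. The graph $G$ is regular of degree $d=\prod_{i=1}^nu_i(t_i-1)$. Put
\[\theta=\frac{d}{t-1}=u_1\cdots u_n\,(t_1-1)\cdots(t_{n-1}-1).\]

The graph $K[u_i,t_i]$ has $u_i(t_i-1)$ as a simple eigenvalue, and each of its other eigenvalues is $-u_i$ or $0$. The adjacency matrix of $G$ is the Kronecker product of those of its factors, so its eigenvalues are the products of theirs. Thus, for $j\geq 2$, the eigenvalue $\lambda_j$ of $G$ is an integer, and it is either $0$ or
\[d\prod_{i\in E}\frac{-1}{t_i-1}\qquad\text{for some nonempty }E\subseteq[n].\]
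We have $t_i-1\geq t-1\geq 2$ for all $i$, and a positive value requires $|E|\geq 2$. Therefore
\begin{equation}\label{EqRange}
-\theta\leq\lambda_j\leq\lfloor\theta/2\rfloor\qquad\text{for all }j\geq 2.
\end{equation}
If $\theta\geq 3$, then $\lfloor\theta/2\rfloor\leq\theta-2$, so $|\lambda_j+1|\leq\theta-1$. Lemma~\ref{LemEigen} with $\rho=\theta-1$ now gives
\[\IR(G)\leq\frac{\theta}{d+\theta}\,m=\frac{m}{t}.\]

If $\theta\leq 2$, then $G$ is $K_t$, $K[2,t]$, or $K_3\times K_3$. The same lemma applies with the following data, and in each row the integer part of the bound is $m/t$.
\[\begin{array}{c|c|c|c|c|c}
G&m&d&\lambda_j\ (j\geq 2)&\rho&\text{bound}\\ \hline
K_t&t&t-1&-1&0&1\\
K[2,t]&2t&2t-2&-2,\ 0&1&2\\
K_3\times K_3&9&4&-2,\ 1&2&27/7
\end{array}\]
This completes the proof.
\end{proof}

\begin{remark}
Alon and Defant note that, apart from their $37$ exceptions, every largest irredundant set is independent when $t\geq 3$ and $n\geq 4$. Our argument gives this whenever $t\geq 3$ and $\theta\geq 5$, which covers all of these cases and the exceptions too. Indeed, take $\rho=\theta-1$. By \eqref{EqRange}, the eigenvalues of $M$ on $\one^\perp$ lie in $[-\rho,\rho)$. If $|S|=m/t$, then equality holds in \eqref{EqMix}, so $\|Mf\|=\rho\|f\|$ and $Mf=-\rho g$. The first equation forces $Mf=-\rho f$. Hence $f=g$ and $P=S$, and \eqref{EqPrivate} shows that $S$ is independent.
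\end{remark}

\section{Unbalanced Factors}\label{Unbalanced}

In this section, we prove Theorem~\ref{ThmUnbalanced}. Let $G=\prod_{i=1}^nH_i$, where each $H_i$ is complete multipartite. Number the parts of $H_i$, and let $c_i(x)$ be the number of the part containing $x$. For $v\in V(G)$, define
\[\phi(v)=(1,c_1(v_1))\otimes\cdots\otimes(1,c_n(v_n))\in(\mathbb R^2)^{\otimes n}.\]
For $Y\subseteq V(G)$, let $r(Y)$ be the dimension of the span of $\phi(Y)$. Our first lemma sharpens the bound of $2^n$ in \cite[Theorem 1.3]{AD}. Its proof is the linear independence argument given there, combined with an orthogonality relation.

\begin{lemma}\label{LemRank}
Every irredundant set $S$ in $G$ contains an independent set $L$ such that
\[|S|\leq|L|+2^n-2r(L).\]
\end{lemma}

\begin{proof}
Let $B$ be the $n$th tensor power of the determinant form on $\mathbb R^2$. This bilinear form is nondegenerate, and
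\[B(\phi(v),\phi(w))=\prod_{i=1}^n\big(c_i(w_i)-c_i(v_i)\big)\]
is nonzero exactly when $v$ and $w$ are adjacent. Let $L=\{v\in S:p(v)=v\}$. By \eqref{EqPrivate}, no vertex of $L$ has a neighbor in $S$. So $L$ is independent and $\phi(S)$ is $B$-orthogonal to $\phi(L)$, which gives $r(S)\leq 2^n-r(L)$. For $v\in S\setminus L$, the functional $B(\,\cdot\,,\phi(p(v)))$ vanishes on $\phi(S\setminus\{v\})$ but not at $\phi(v)$. Hence $r(S)=r(L)+|S\setminus L|$, and the lemma follows.
\end{proof}

Next, we show that an independent set of small rank is far from maximum size. Fix a largest part $X_i$ of $H_i$, and put $a_i=|X_i|$ and $b_i=|V(H_i)|-a_i$. The \emph{type} of a vertex $v\in V(G)$ is the set $\{i:v_i\in X_i\}$. The number of vertices of type $F\subseteq[n]$ is
\[\wt(F)=\prod_{i\in F}a_i\prod_{i\notin F}b_i,\]
and for a family $\F$ of subsets of $[n]$, we put $\wt(\F)=\sum_{F\in\F}\wt(F)$. The next lemma replaces sets of vertices by families of types. It is a recursive version of the compressions in \cite{AD,Brakensiek} that keeps track of rank; the recursion is modeled on the one for order shattering \cite{ARS}.

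\begin{lemma}\label{LemTypes}
One can assign to each $Y\subseteq V(G)$ a family $\F(Y)$ of subsets of $[n]$ so that the following hold.
\begin{enumerate}[(a)]
\item $|\F(Y)|\leq r(Y)$.
\item $\wt(\F(Y))\geq|Y|$.
\item If no vertex of $Y$ is adjacent to a vertex of $Z$, then every member of $\F(Y)$ intersects every member of $\F(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, let $\F(Y)$ be $\emptyset$, $\{\{1\}\}$, or $\{\{1\},\emptyset\}$ according as $Y$ meets no part, one part, or at least two parts of $H_1$. Properties (a) and (b) are immediate. Property (c) holds because two nonempty sets with no edge between them lie in one common part.

Suppose $n\geq 2$, and let $G'=\prod_{i=1}^{n-1}H_i$. We use the symbols $\phi$, $r$, $\wt$, and $\F$ for $G'$ as well. For $k\in\{1,2\}$, let $Y_k$ be the set of $y\in V(G')$ whose fiber $\{x:(y,x)\in Y\}$ meets at least $k$ parts of $H_n$. Thus $Y_2\subseteq Y_1$. Define
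\[\F(Y)=\{F\cup\{n\}:F\in\F(Y_1)\}\cup\F(Y_2).\]

For (a), consider the linear map $e\otimes(\xi_0,\xi_1)\mapsto\xi_0e$, restricted to the span of $\phi(Y)$. Its image is the span of $\phi(Y_1)$. Its kernel contains $\phi(y)\otimes(0,1)$ for each $y\in Y_2$, as we see by subtracting two vectors $\phi(y,x)$ with $x$ in different parts. So $r(Y)\geq r(Y_1)+r(Y_2)\geq|\F(Y)|$.

For (b), note that fibers over $Y_1\setminus Y_2$ have size at most $a_n$, while fibers over $Y_2$ have size at most $a_n+b_n$. Hence
\[|Y|\leq a_n|Y_1|+b_n|Y_2|\leq a_n\wt(\F(Y_1))+b_n\wt(\F(Y_2))=\wt(\F(Y)).\]

For (c), suppose $y\in Y_2$ is adjacent to $z\in Z_1$. We can choose $(z,x')\in Z$ and then $(y,x)\in Y$ with $x$ and $x'$ in different parts. These two vertices are adjacent, contrary to assumption. So there are no edges from $Y_2$ to $Z_1$, and therefore none from $Y_2$ to $Z_2$. By symmetry, there are none from $Y_1$ to $Z_2$. The induction hypothesis now shows that a member of $\F(Y)$ intersects a member of $\F(Z)$ whenever at least one of the two omits $n$. In the remaining case, both contain $n$.
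\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUnbalanced}]
If some $H_i$ has at most two parts, then $G$ is bipartite and Lemma~\ref{LemBip} applies. If every $H_i$ is a complete graph, then Theorem~\ref{ThmMain} applies. We may therefore assume that $b_i\geq 2$ for every $i$ and that $a_i\geq 2$ for some $i$. It follows that $\wt(F)\geq 2$ for all $F\subseteq[n]$.

Let $S$ be irredundant, and take $L$ as in Lemma~\ref{LemRank}. By Lemma~\ref{LemTypes}(c), the family $\F(L)$ is \emph{intersecting}: any two of its members, equal or not, have a common element. Extend it to a maximal intersecting family $\M$ of subsets of $[n]$. We recall the classical argument that $|\M|\geq 2^{n-1}$ \cite{EKR}. By maximality, $[n]\in\M$, and each set outside $\M$ is disjoint from some member of $\M$. If a set and its complement were both outside $\M$, then $\M$ would have two disjoint members. So $\M$ contains a set from each complementary pair.

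Any two vertices whose types lie in $\M$ both have their $i$th coordinate in $X_i$ for some $i$, so they are not adjacent. Using Lemma~\ref{LemTypes}(a), Lemma~\ref{LemTypes}(b), and Lemma~\ref{LemRank}, we conclude that
\[\alpha(G)\geq\wt(\M)\geq\wt(\F(L))+2\big(2^{n-1}-|\F(L)|\big)\geq|L|+2^n-2r(L)\geq|S|.\qedhere\]
\end{proof}

\section{Concluding Remarks}

We have bypassed the isoperimetric and stability theorems of \cite{AD}. Our arguments do not reprove those results, which are of independent interest.

Lemma~\ref{LemEigen} is not specific to products. If a $d$-regular graph on $m$ vertices has least eigenvalue $-\theta$ and satisfies $\lambda_2\leq\theta-2$, then the lemma gives $\IR(G)\leq m\theta/(d+\theta)$. In other words, Hoffman's ratio bound for $\alpha(G)$ (see \cite{Hoffman}) holds for $\IR(G)$ as well. The hypothesis cannot be relaxed to $\lambda_2\leq\theta-1$. The Petersen graph has $\theta=2$, $\lambda_2=1$, and ratio bound $4$, but its outer $5$-cycle is irredundant. It would be interesting to characterize the regular graphs for which the ratio bound is valid for irredundant sets.

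\begin{thebibliography}{99}

\bibitem{Akhtar}
R. Akhtar, M. Boggess, T. Jackson-Henderson, I. Jim\'enez, R. Karpman, A. Kinzel, and D. Pritikin, On the unitary Cayley graph of a finite ring. \emph{Electron. J. Combin.} {\bf 16} (2009), \#R117.

\bibitem{AC}
N. Alon and F. R. K. Chung, Explicit construction of linear sized tolerant networks. \emph{Discrete Math.} {\bf 72} (1988), 15--19.

\bibitem{AD}
N. Alon and C. Defant, Isoperimetry, stability, and irredundance in direct products. \emph{Discrete Math.} {\bf 343} (2020). Numbering follows arXiv:1904.02595.

\bibitem{ADFS}
N. Alon, I. Dinur, E. Friedgut, and B. Sudakov, Graph products, Fourier analysis and spectral techniques. \emph{Geom. Funct. Anal.} {\bf 14} (2004), 913--940.

\bibitem{ARS}
R. P. Anstee, L. R\'onyai, and A. Sali, Shattering news. \emph{Graphs Combin.} {\bf 18} (2002), 59--73.

\bibitem{BMS}
A. Bishnoi, S. Mattheus, and J. Schillewaert, Minimal multiple blocking sets. \emph{Electron. J. Combin.} {\bf 25} (2018). Numbering follows arXiv:1703.07843.

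\bibitem{Brakensiek}
J. Brakensiek, Vertex isoperimetry and independent set stability for tensor powers of cliques. In \emph{Proceedings of APPROX/RANDOM 2017}.

\bibitem{Burcroff}
A. Burcroff, Domination parameters of the unitary Cayley graph of $\mathbb Z/n\mathbb Z$. arXiv:1809.04769.

\bibitem{CFPT}
E. J. Cockayne, O. Favaron, C. Payan, and A. G. Thomason, Contributions to the theory of domination, independence and irredundance in graphs. \emph{Discrete Math.} {\bf 33} (1981), 249--258.

\bibitem{DI}
C. Defant and S. Iyer, Domination and upper domination of direct product graphs. \emph{Discrete Math.} {\bf 341} (2018), 2742--2752.

\bibitem{EKR}
P. Erd\H{o}s, C. Ko, and R. Rado, Intersection theorems for systems of finite sets. \emph{Quart. J. Math. Oxford Ser. (2)} {\bf 12} (1961), 313--320.

\bibitem{Haemers}
W. H. Haemers, Interlacing eigenvalues and graphs. \emph{Linear Algebra Appl.} {\bf 226--228} (1995), 593--616.

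\bibitem{Hoffman}
W. H. Haemers, Hoffman's ratio bound. arXiv:2102.05529.

\bibitem{Huang}
H. Huang, Two extremal problems on intersecting families. \emph{European J. Combin.} {\bf 76} (2019), 1--9. Numbering follows arXiv:1804.11269.

\end{thebibliography}

\end{document}
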